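\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\vr}{\operatorname{vr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gs}{\nabla_{\mathbb S}}
\newcommand{\Ph}{\widehat\Phi_i}

\title{Global Convergence of Iterated Minkowski Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rescaled iterates of a Minkowski valuation generated by a $C^2_+$ body of revolution are shown to carry \emph{every} convex body to the unit ball, in all degrees, once the dimension is large compared with the curvature pinching of the generating body. In degrees $2\le i\le n/2$ the same holds for the projection body operators in all dimensions, and for all origin-symmetric generating bodies in dimensions above an absolute constant. The last result rests on an extension of Petty's projection-volume inequality. Near the ball, convergence is proved in all dimensions without regularity or symmetry assumptions.
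\end{abstract}

\section{Introduction}

Let $\K$, $n\ge3$, be the space of non-empty compact convex subsets of $\R^n$ with the Hausdorff metric $d_H$, and let $B$ be the unit ball. The projection body of order $i$ of $K\in\K$ has support function $h_{\Pi_iK}(u)=V_i(K|u^\perp)$, and $\Pi=\Pi_{n-1}$. Petty conjectured that ellipsoids minimize $V_n(\Pi K)/V_n(K)^{n-1}$, and Lutwak \cite{Lu90} that balls minimize $V_{i+1}(\Pi_iK)/V_{i+1}(K)^i$. By the class reduction of Schneider \cite{Sch87} and Lutwak \cite{Lu90}, these quotients do not increase under iteration. This raises two problems: to solve $\Pi_i^2K=\alpha K$, and to find the limit shape of $\Pi_i^mK$.

Petty's conjecture, and with it Lutwak's, was proved in 2026, by Chen, Feng, Li, Xi and Xu \cite{CFLXX} for $n=3$ and in a preprint of OpenAI \cite{OA} for $n\ge4$. This identifies the minimizers, but not the other fixed points or the limits of the iterates. For $i\ge2$, apart from Weil's classification of the polytopal fixed points of $\Pi^2$ \cite{We}, the results known to us are local. They are due to Ivaki \cite{Iv1,Iv2} and to Saroglou and Zvavitch \cite{SZ}.

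Both problems extend to \emph{Minkowski valuations}, the maps $\Phi:\K\to\K$ with $\Phi K+\Phi K'=\Phi(K\cup K')+\Phi(K\cap K')$ whenever $K\cup K'$ is convex. Throughout, $L\in\K$ is invariant under the rotations fixing a pole $\bar e\in\Sp$ and is not a point, and $L(v)$ is its rotated copy with pole $v$. The Minkowski valuation of degree $i$ \emph{generated by} $L$ is given by
\[
h_{\Phi_iK}(u)=\int_{\Sp}h_{L(v)}(u)\,dS_i(K,v).
\]
A segment generates a multiple of $\Pi_i$. For $\dim K\ge i$, let $\Ph K$ be the dilate of $\Phi_iK$ that has the mean width of $B$. Thus $\Ph^mK=\gamma_m\Phi_i^mK$ with $\gamma_m>0$. Our starting point is the following theorem of Ortega-Moreno.

\begin{theorem}[\cite{OM}]\label{source}
If $2\le i\le n-1$ and $L$ is origin-symmetric and of class $C^\infty_+$, then $\Ph^mK\to B$ for all $K$ in a $C^2$ neighborhood of $B$.
\end{theorem}

Uniqueness of the fixed points of $\Phi_i^2$ in a $C^2$ neighborhood of $B$ was proved by Ortega-Moreno and Schuster \cite{OS}. Brauner and Ortega-Moreno \cite{BO} extended it to all origin-symmetric $L$.

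Our first result removes the neighborhood, and also the symmetry, from Theorem~\ref{source}. For $L$ of class $C^2_+$, let $\kappa$ be the ratio of the largest to the smallest principal radius of curvature occurring on $\partial L$.

\begin{satz}\label{T1}
Let $2\le i\le n-1$ and let $L$ be of class $C^2_+$. If $n\ge1+60\kappa(\kappa-1)$, then for every $K\in\K$ with $\dim K\ge i$,
\[
d_H(\Ph^mK,B)\le12\,(4/5)^m,\qquad m\ge2.
\]
\end{satz}

The number $\kappa$ depends only on the planar profile of $L$. So every $C^2_+$ profile gives global convergence in all degrees, in all but finitely many dimensions. In the lower half of the degrees no curvature condition is needed. From now on, $n_0$ is a sufficiently large absolute constant.

\begin{satz}\label{T2}
Let $2\le i\le n/2$ and let $L$ be origin-symmetric. Suppose that $n\ge n_0$, or that $L$ is a segment, or that $n$ is even and $L$ is a zonoid. Then $\Ph^mK\to B$ exponentially fast for every $K\in\K$ with $\dim K>i$.
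\end{satz}

The condition on $\dim K$ cannot be dropped: for $n=2i$, the map $\Pi_i$ interchanges $i$-dimensional balls in orthogonal subspaces.

\begin{coro}\label{C1}
Under the hypotheses of Theorem~\ref{T1} or~\ref{T2}, let $K$ have interior points. If $\Phi_i^mK$ is homothetic to $K$ for some $m\ge1$, then $K$ is a ball. In particular, for $2\le i\le n/2$ only balls solve $\Pi_i^2K=\alpha K$.
\end{coro}

Ortega-Moreno and Schuster \cite{OS} conjectured that Lutwak's inequality holds for Minkowski valuations intertwining rotations (see also \cite[Conjecture~1]{OM}). The case $n\ge n_0$ of Theorem~\ref{T2} depends on the following instance of their conjecture.

\begin{satz}\label{T3}
Let $n\ge n_0$, $1\le i\le n-1$, and let $L$ be origin-symmetric. Among bodies with interior points, balls minimize $V_{i+1}(\Phi_iK)/V_{i+1}(K)^i$.
\end{satz}

The proof builds on \cite{OA}. From there we take an estimate for norms, the representation of a measure by the gradient of a norm, the use of a bilinear minorant of the kernel, and the idea of choosing a position by Brouwer's theorem. The new difficulty is that $\Phi_{n-1}$ has no affine invariance and $L$ need not be a zonoid.

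Finally, locally the hypotheses of Theorem~\ref{source} can be reduced to a necessary one.

\begin{satz}\label{T4}
Let $2\le i\le n-1$ and let $L$ be arbitrary, except that it is not a segment if $i=n-1$. There are $\varepsilon,C>0$ and $\theta<1$ such that every $K\in\K$ with $d_H(K,B)<\varepsilon$ satisfies $d_H(\Ph^mK,B)\le C\theta^m d_H(K,B)$ for all $m$.
\end{satz}

The excluded operator is $\Pi$, for which all ellipsoids are periodic up to dilation. Theorems~\ref{T1} and~\ref{T4} do not use \cite{OA}.

One would like global convergence for every operator in Theorem~\ref{T4}. We do not prove this. In particular, the case of $\Pi_i$ with $n/2<i\le n-2$ is left open, and we have not computed $n_0$.

Section~2 collects background material, Section~3 contains the auxiliary results, and Section~4 the proofs of the theorems.

\section{Background material}

\noindent{\bf Mixed volumes and area measures.}
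Our reference is \cite{Sch}. Let $\sigma$ be the uniform probability measure on $\Sp$. The mean $\E$ and the norms $\|\cdot\|_p$ refer to $\sigma$. We normalize mixed volumes and mixed area measures by $V(B,\dots,B)=1$ and $S(B,\dots,B)=\sigma$, and we omit arguments equal to $B$. Put
\[
v_j(K)=V(K[j]),\qquad S_j(K)=S(K[j]),\qquad \vr(K)=v_n(K)^{1/n}.
\]
The measure $S_j(K)$ has mass $v_j(K)$ and centroid $o$, and $S_1(K)$ has no atoms. By the Aleksandrov--Fenchel inequality, $j\mapsto V(K[j],K'[m-j],K_{m+1},\dots,K_n)$ is log-concave. In particular $v_j^{1/j}$ is non-increasing in $j$. Moreover, $v_2=v_1^2>0$ only for balls.

For $\phi\in C^2(\Sp)$ let $D^2\phi=\gs^2\phi+\phi\,\Id$. The eigenvalues of $D^2h_K$ are the principal radii of $K$, and their mean is $v_1(K)$. For $C^2$ support functions, the density of a mixed area measure is the mixed discriminant $\mathrm D$ of these matrices. The density of $S_j(K)$ is denoted by $s_j(K)$. Mixed volumes extend multilinearly and symmetrically to $C^2$ functions.

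\medskip
\noindent{\bf Minkowski valuations.}
We scale $L$ so that $v_1(L)=1$, and normalize $\Pi$ in the same way. Since $h_{L(v)}(u)=f(u\cdot v)$ for a function $f$, we have
\[
h_{\Phi_iK}(u)=V(L(u),K[i]),\qquad \Phi_iB=B,\qquad \Ph K=\Phi_iK/v_i(K),
\]
and the Steiner point of $\Phi_iK$ is $o$. By multilinearity,
\begin{equation}\label{tele}
h_{\Phi_iK}(u)-h_{\Phi_iK'}(u)=\sum_{j=0}^{i-1}\int(h_K-h_{K'})\,dS(L(u),K[j],K'[i-1-j]).
\end{equation}
If $h_L\in C^2$ and $t=u\cdot v\in(-1,1)$, then (see \cite{OS})
\begin{equation}\label{hess}
D^2h_{L(v)}(u)=\rho_1(t)\,\Id+(\rho_2(t)-\rho_1(t))\,e\otimes e,\qquad e=\frac{v-tu}{\sqrt{1-t^2}},
\end{equation}
where $\rho_1=f-tf'$ and $\rho_2=\rho_1+(1-t^2)f''$.

\medskip
\noindent{\bf Harmonic analysis.}
Let $\pi_k$ be the projection onto the space $\mathcal H_k$ of spherical harmonics of degree $k$, on which $-\Delta_{\mathbb S}$ equals $\lambda_k=k(k+n-2)$. By the Funk--Hecke theorem, convolution with a zonal measure $\mu$ acts on $\mathcal H_k$ as the multiplier $\int P_k^n(\bar e\cdot v)\,d\mu(v)$. The Legendre polynomials have the following properties \cite{Sz}. We have $|P_k^n|\le1$ and $(P_k^n)'=\frac{\lambda_k}{n-1}P_{k-1}^{n+2}$. Further, $P_k^n(\cos\alpha)=\sum_{j=0}^kc_j\cos((k-2j)\alpha)$ with all $c_j>0$, and $P_k^n=O(k^{-(n-2)/2})$ locally uniformly in $(-1,1)$.

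The Gaussian Kahane--Khintchine and hypercontractive inequalities \cite[Chapter~3]{LT} give, in polar coordinates, an absolute constant $C$ with
\begin{equation}\label{KK}
\|g\|_4\le C\|g\|_2\ \text{ for norms } g,\qquad \|Y\|_6\le C\|Y\|_2\ \text{ for } Y\in\mathcal H_2.
\end{equation}

\medskip
\noindent{\bf Norms and Petty's inequality.}
Let $g$ be a norm with unit ball $M$, so that $\E g^{-n}=\vr(M)^n$. Put
\[
\delta(g)=(\E g^2)^2-\frac{(\E g)^2}{\vr(M)^2},\qquad c_*=\frac{n^2+5n+7}{(n+1)(n+3)}.
\]
Note that $\delta$ is homogeneous of degree four in $g$.

\begin{theorem}[{\cite[Sections 1 and 4]{OA}}]\label{OAthm}
{\rm(a)} If $n\ge4$, then $\vr(\Pi K)\ge\vr(K)^{n-1}$ for all $K\in\K$.
{\rm(b)} If $n\ge5$, every norm satisfies $c_*\sum_{k\ge4}\|\pi_kg^2\|_2^2\le\delta(g)$.
\end{theorem}

We also need a variational formula (\cite{HLYZ}, \cite[Section~2]{OA}). Let $\phi$ be even, continuous and $1$-homogeneous, and let $g_t$ be the norm whose unit ball is the Wulff shape of $h_M+t\phi$. Then
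\begin{equation}\label{wulff}
\frac{d}{dt}\Big|_{t=0}\E g_t=-\E\,\phi(g\nabla g).
\end{equation}

\section{Auxiliary results}

We begin with the estimate behind Theorem~\ref{T1}. The gradient of a support function records how the body changes under rotations, and $\Phi_i$ commutes with rotations.

\begin{lem}\label{pinch}
Let $L$ and $K$ be of class $C^2_+$, let the principal radii of $K$ lie in $[a,b]$ with $a>0$, and put $\varepsilon=b/((n-1)a)$. Then the principal radii of $\Ph K$ lie in an interval of length $12(\kappa-1)\varepsilon$, and
\[
\|\gs h_{\Ph K}\|_\infty\le\sqrt{12}\,i\,(\kappa-1)\,a^{-1}\varepsilon^{3/2}\,\|\gs h_K\|_\infty .
\]
\end{lem}

\begin{proof}
As $v_1(L)=1$, any two principal radii of $L$ differ by at most $\kappa-1$. With $\bar t=\sqrt{1-t^2}$ we have $(\bar t\rho_1)'=\bar t\,'\rho_2$. Hence $\rho_1(0)=\bar t\rho_1(t)+(1-\bar t)\rho$, where $\rho$ is an average of values of $\rho_2$. Therefore
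\begin{equation}\label{rho}
|\rho_1(t)-\rho_1(0)|\le(\kappa-1)t^2 .
\end{equation}

Define a symmetric matrix field $\Theta$ by
\[
\mathrm D(Q,D^2h_K[i-1],\Id[n-1-i])=s_{i-1}(K)\tr(\Theta Q).
\]
It has trace one. Its $j$-th eigenvalue is proportional to the $(i-1)$-th elementary symmetric function of the radii of $K$ other than the $j$-th. Two eigenvalues thus have ratio at most $b/a$, and so $0\le\Theta\le\varepsilon\,\Id$. For $C^2$ functions,
\[
V(\phi,\psi,K[i-1])=\int\psi\tr(\Theta D^2\phi)\,dS_{i-1}(K).
\]
Let $\ell(v)=v\cdot w$ with $|w|=1$. Then
\[
D^2\ell^m=m(m-1)\ell^{m-2}\gs\ell\otimes\gs\ell-(m-1)\ell^m\Id .
\]
Take $(\phi,\psi)=(\ell^2,1)$, $(\ell^4,1)$ and $(\ell^2,h_{K-x})$ with $x\in K$. Omitting $K$ from the notation, we obtain
\begin{equation}\label{mom}
\int\ell^2dS_{i-1}\le\varepsilon v_{i-1},\qquad
\int\ell^4dS_{i-1}\le3\varepsilon^2v_{i-1},\qquad
\int\ell^2dS_i\le2\varepsilon v_i .
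\end{equation}

Fix orthonormal $u,w$ and write $t=u\cdot v$. Since $(v\cdot w)^2/(1-t^2)\le t^2+(v\cdot w)^2$, formulas \eqref{hess} and \eqref{rho} give
\[
|D^2h_{L(v)}(u)w\cdot w-\rho_1(0)|\le(\kappa-1)\big(2t^2+(v\cdot w)^2\big).
\]
Integrating against $S_i/v_i$ shows that all radii of $\Ph K$ are within $6(\kappa-1)\varepsilon$ of $\rho_1(0)$.

Next let $\vartheta_\alpha=e^{\alpha J}$ be the rotation that turns $u$ towards $w$ in their plane. We have
\[
h_{\Phi_iK}(\vartheta_\alpha u)-\rho_1(0)v_i=V\big(h_{L(u)}-\rho_1(0),\vartheta_\alpha^{-1}K[i]\big).
\]
Differentiation at $\alpha=0$ gives
\[
\gs h_{\Phi_iK}(u)\cdot w=i\int(\gs h_K(v)\cdot Jv)\,\tr\Big(\Theta\big(D^2h_{L(u)}(v)-\rho_1(0)\Id\big)\Big)\,dS_{i-1}(v).
\]
Here $|Jv|^2=t^2+(v\cdot w)^2$, and the trace has modulus at most $(\kappa-1)(t^2+\varepsilon)$. By the Cauchy--Schwarz inequality and \eqref{mom}, the right side is at most
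$i(\kappa-1)\sqrt{2\varepsilon}\sqrt{6\varepsilon^2}\,v_{i-1}\|\gs h_K\|_\infty$.
Divide by $v_i\ge av_{i-1}$.
\end{proof}

The next two lemmas serve Theorem~\ref{T4}, and $L$ is now arbitrary. For $\phi\in C(\Sp)$ put
\[
\mathrm T\phi(u)=\E[\phi\,h_{L(u)}],\qquad \mathrm R\phi(u)=\int\phi\,dS_1(L(u)).
\]
For smooth $\phi$ we have $\tr D^2\mathrm T\phi=(n-1)\mathrm R\phi$. The multipliers $r_k$ of $\mathrm R$ satisfy $r_0=1$ and $r_1=0$. For symmetric $L$, part (a) below is the spectral gap of \cite{OS,BO}.

\begin{lem}\label{gap}
{\rm(a)} For $k\ge2$ we have $|r_k|\le1/(n-1)$, with equality only if $k=2$ and $L$ is a segment. Moreover $r_k\to0$.

{\rm(b)} On $C(\Sp)$, the operator $\mathrm R^5$ is a norm limit of integral operators with continuous kernels.

{\rm(c)} Under the hypotheses of Theorem~\ref{T4}, $(i\mathrm R)^N\to0$ in operator norm on the continuous functions of mean zero.
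\end{lem}

\begin{proof}
(a) Let $P(v)=P_k^n(\bar e\cdot v)$. For smooth $h$, Bochner's formula gives
$\E\tr(D^2h\,\gs^2P)=\E[\tr(D^2h)\,\Delta_{\mathbb S}P]$.
Apply it to smooth support functions converging to $h_L$. Since $D^2h\ge0$, we get
\[
\lambda_k|r_k|\le\int\|\gs^2P\|_{\rm op}\,dS_1(L).
\]
At distance $\alpha\in(0,\pi)$ from $\bar e$, the eigenvalues of $\gs^2P$ are
\[
-\cos\alpha\,(P_k^n)'(\cos\alpha)\qquad\text{and}\qquad-\sum_jc_j(k-2j)^2\cos((k-2j)\alpha).
\]
Both have modulus at most $\lambda_k/(n-1)$, their modulus at $\alpha=0$. For the first this bound is strict. For the second, equality with $k\ge3$ would force $\cos k\alpha=\cos(k-2)\alpha=\pm1$, which is impossible, and equality with $k=2$ forces $\alpha=\pi/2$. Now $S_1(L)$ has no mass at the poles, and it is concentrated on the equator only if $L$ is a segment. Finally, $r_k\to0$ by dominated convergence.

(b) Remove small polar caps from $S_1(L)$. This changes $\mathrm R$ arbitrarily little in norm, and the new multipliers are $O(k^{-(n-2)/2})$. As $\dim\mathcal H_k=O(k^{n-2})$, the Legendre series of the kernel of the fifth power converges uniformly.

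(c) By (b), $\mathrm R^5$ is compact, so the non-zero spectrum of $\mathrm R$ consists of eigenvalues. On functions of mean zero these are among the $r_k$, $k\ge1$. By (a), the spectral radius of $i\mathrm R$ there is less than one.
\end{proof}

For $h_K\in C^2$ let $\omega(K)$ denote the function $\|D^2h_K-\Id\|_{\rm op}$ on $\Sp$.

\begin{lem}\label{reg}
Let $K_j\to B$, with $h_{K_j}$ bounded in $C^2(\Sp)$. Then for each $m\ge6$ the support function of $\Ph^mK_j$ is $C^2$, and $\omega(\Ph^mK_j)\to0$ uniformly as $j\to\infty$.
\end{lem}

\begin{proof}
If $\phi\ge0$, then $\mathrm T\phi$ is a support function. Applied to $\|\phi\|_\infty\pm\phi$ for smooth $\phi$, this gives $\|D^2\mathrm T\phi\|_{\rm op}\le\|\phi\|_\infty$. So $\mathrm T$ maps $C(\Sp)$ boundedly into $C^2(\Sp)$, a fact also contained in \cite{BO}. Applied to $|\phi|\pm\phi$, it gives $\|D^2\mathrm T\phi\|_{\rm op}\le(n-1)\mathrm R|\phi|$ pointwise. Since $h_{\Phi_iK}-1=\mathrm T(s_i(K)-1)$, each fixed iterate $\Phi_i^mK_j$ stays bounded in $C^2$, and
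\begin{equation}\label{dom}
\omega(\Phi_i^mK_j)\le C_m\mathrm R^{m-1}\omega(\Phi_iK_j).
\end{equation}
The bounded functions $s_i(K_j)$ tend weakly to $1$, and $\mathrm R$ is compact on $L^2$. Hence $s_1(\Phi_iK_j)=\mathrm Rs_i(K_j)\to1$ in $L^2$. For any body with a $C^2$ support function $h$,
\[
\E\tr\big((D^2h-\Id)^2\big)=(n-1)\big((n-1)\E s_1^2-(n-2)v_2-2v_1+1\big).
\]
Thus $\omega(\Phi_iK_j)$ is bounded and tends to $0$ in $L^2$. The claim follows from \eqref{dom} and Lemma~\ref{gap}(b), as the normalizing factors tend to $1$.
\end{proof}

The remaining lemmas prepare Theorem~\ref{T3}. Here $n\ge5$, and constants implied by $O(\cdot)$ are absolute. For an even Lipschitz function $\phi$ put
\[
X_\phi(\xi)=\phi(\xi)\xi+\tfrac12\gs\phi(\xi),
\]
so that $X_{g^2}=g\nabla g$ for a norm $g$. For a vector field $X$, let $X^d$ be obtained by applying $\pi_d$ to each coordinate. For $Y\in\mathcal H_k$, the fields
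\[
U=kY\xi+\gs Y,\qquad W=-(k+n-2)Y\xi+\gs Y
\]
are the gradients of the harmonic extensions of $Y$ of degrees $k$ and $2-n-k$. Their coordinates lie in $\mathcal H_{k-1}$ and $\mathcal H_{k+1}$, respectively. Fields belonging to different $k$ are orthogonal, and
\[
2(2k+n-2)X_Y=(k+n)U+(k-2)W .
\]
It follows that
\begin{gather}
\|X_\phi^d\|_2^2=u_{d+1}\|\pi_{d+1}\phi\|_2^2+w_{d-1}\|\pi_{d-1}\phi\|_2^2,\label{uw}\\
u_k=\frac{k(k+n)^2}{4(2k+n-2)},\qquad w_k=\frac{(k+n-2)(k-2)^2}{4(2k+n-2)}.\notag
\end{gather}
Note that $w_2=0$. The linear part $X^1_\phi$ is a symmetric linear map, which determines and is determined by $\pi_0\phi$ and $\pi_2\phi$.

Part (a) of the next lemma is essentially in \cite{OA}. There a position is chosen in which one quadratic harmonic vanishes. We need a position in which two of them agree.

\begin{lem}\label{pos}
{\rm(a)} Let $\vr(K)=1$ and let $A$ be positive definite with $\det A=1$. There is a norm $g=g[K,A]$, continuous in $A$, such that
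\begin{equation}\label{rep}
\int\phi(Av)\,dS_{n-1}(K,v)=\E\,\phi(g\nabla g)
\end{equation}
for all even continuous $1$-homogeneous $\phi$. Its unit ball $M$ satisfies $\vr(M)\le\E g$, so that $\delta(g)\le(\E g^2)^2-1$.

{\rm(b)} If $\vr(K_1)=\vr(K_2)=1$, there is such an $A$ for which $g_1=g[K_1,A^{-1}]$ and $g_2=g[K_2,A]$ satisfy $\pi_2g_1^2/\E g_1^2=\pi_2g_2^2/\E g_2^2$.
\end{lem}

\begin{proof}
(a) Minimize $\int h_M(Av)\,dS_{n-1}(K,v)+\E g$ over all norms $g$ with unit ball $M$. The first term bounds the circumradius of $M$ from above, and the second bounds its inradius from below. So a minimizer exists. It is unique, since the radial function $1/g$ is concave under Minkowski combinations and $r\mapsto1/r$ is decreasing and strictly convex. Compactness and uniqueness give continuity in $A$.

The Wulff shape of $h_M+t\phi$ has support function at most $h_M+t\phi$, for both signs of $t$. Hence minimality and \eqref{wulff} give \eqref{rep}. With $\phi=h_M$ we get $\E g=V(AM,K[n-1])\ge\vr(M)$.

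(b) For traceless symmetric $\Lambda$ let $g=g[K,e^\Lambda]$, $X=g\nabla g$ and $\Sigma_K(\Lambda)=\E[X\otimes\xi]/\E g^2$. This matrix is symmetric, has trace one and is continuous in $\Lambda$. In an eigenbasis of $\Lambda$, formula \eqref{rep} gives
\[
\E|X_l|\le C_Ke^{\Lambda_l},\qquad n\,\E g^2\ge\|g\|_\infty^2\ge\E|X|\ge e^{\Lambda_{\max}}/C_K .
\]
So the $l$-th diagonal entry of $\Sigma_K(\Lambda)$ has modulus at most $nC_K^2e^{\Lambda_l-\Lambda_{\max}}$, and $\tr(\Lambda\Sigma_K(\Lambda))\ge\Lambda_{\max}-C_K'$. The traceless field $\Sigma_{K_2}(\Lambda)-\Sigma_{K_1}(-\Lambda)$ therefore points outwards on large spheres. By Brouwer's theorem it has a zero $\Lambda$. Take $A=e^\Lambda$.
\end{proof}

\begin{lem}\label{two}
If $g$ is a norm with $\E g^{-n}=1$ and $\E g^2\le1+O(1/n)$, then $\|\pi_2g^2\|_2^2\le O(n^{-1/3})\,\delta(g)$.
\end{lem}

\begin{proof}
Let $\epsilon=\E g^2-1\ge0$. Then $\delta(g)\ge(1+\epsilon)^2-(1+\epsilon)\ge\epsilon$. The convex function $\varphi(z)=z-1+\frac2n(z^{-n/2}-1)$ satisfies $\E\varphi(g^2)=\epsilon$. By Taylor's formula $\varphi(z)\ge n(z-1)^2/12$ for $z\le1+1/n$, and hence $\varphi(z)\ge(z-1)/12$ for larger $z$. Split $g^2-1=\psi_1+\psi_2$ according to these two ranges. Then $\|\psi_1\|_2^2\le12\epsilon/n$ and $\|\psi_2\|_1\le12\epsilon$, and $\|\psi_2\|_2=O(1)$ by \eqref{KK}. By \eqref{KK} and H\"older's inequality,
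\[
\|\pi_2\psi_2\|_2\le C\|\psi_2\|_{6/5}\le C\|\psi_2\|_1^{2/3}\|\psi_2\|_2^{1/3}=O(\epsilon^{2/3}).\qedhere
\]
\end{proof}

We now turn to double cones. Fix $0<\tau<1$, write $\bar t=\sqrt{1-t^2}$ as before, and let
\[
G_\tau(x,y)=Z^{-1}\max\{\bar\tau|x\cdot y|,\ \tau|x\wedge y|\},\qquad x,y\in\R^n,
\]
where $Z$ is chosen so that $G_\tau$ has mean one on $\Sp\times\Sp$. Since $\xi\cdot\eta$ has density proportional to $\bar t^{\,n-3}$, we have $Z=\zeta\,\E|\xi_1|$ with
\[
\zeta=\bar\tau^n+(n-1)\tau\int_0^\tau\bar t^{\,n-2}dt .
\]
Put $\beta=\bar\tau^n/\zeta$. This is the part of the mean of $G_\tau$ that comes from $|\xi\cdot\eta|>\tau$. Define odd functions $p$ and $q$, with $q$ continuous, by
\[
p(t)=Z^{-1}\bar\tau\operatorname{sgn}(t)\mathbf 1_{|t|>\tau},\qquad
q'(t)=Z^{-1}(\tau/\bar t\,)\mathbf 1_{|t|<\tau}.
\]
For odd $d$ let
$y_d(t)=(n-1)\int_t^1P_d^n(s)\bar s^{\,n-3}ds=\bar t^{\,n-1}P_{d-1}^{n+2}(t)$.
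The multipliers of $p$ and $q$ are
\begin{equation}\label{pq}
p_d=\frac{\bar\tau\,y_d(\tau)}{\zeta},\qquad q_d=\frac\tau\zeta\int_0^\tau\frac{y_d(t)}{\bar t}\,dt .
\end{equation}
In particular $p_1=\beta$ and $(n-1)q_1=1-\beta$. Put $e_d=\sqrt{(n-1)\lambda_d}\,|q_d|$, $\mu_0=1$, and for even $k\ge2$
\[
\mu_k=\big(p_{k-1}-(k-1)q_{k-1}\big)\Big(u_k-\frac{k-1}{k+n-1}w_k\Big),\qquad
\nu_k=e_{k-1}u_k+e_{k+1}w_k .
\]

The following lemma replaces affine invariance. Its error term does not depend on $A$.

\begin{lem}\label{minor}
Let $\phi_1,\phi_2$ be even positive Lipschitz functions such that $\pi_2\phi_1/\E\phi_1=\pi_2\phi_2/\E\phi_2$, and let $A$ be positive definite. Then
\begin{multline*}
\iint G_\tau\big(AX_{\phi_1}(\xi),A^{-1}X_{\phi_2}(\eta)\big)\,d\sigma(\xi)d\sigma(\eta)\\
\ge\sum_{k\ge0}\mu_k\langle\pi_k\phi_1,\pi_k\phi_2\rangle
-\prod_{j=1}^2\Big(\sum_{k\ge4}\nu_k\|\pi_k\phi_j\|_2^2\Big)^{1/2},
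\end{multline*}
the sums running over even $k$. If $A=\Id$, both the last term and the condition on $\pi_2\phi_j$ can be omitted.
\end{lem}

\begin{proof}
Choose coordinates with $A=\operatorname{diag}(A_j)$ and put $\theta_{jl}=(A_j^2-A_l^2)/(A_j^2+A_l^2)$. For unit vectors $\xi,\eta$ with $t=\xi\cdot\eta\neq\pm\tau$ and all $x,y\in\R^n$,
\begin{equation}\label{bil}
G_\tau(Ax,A^{-1}y)\ge p(t)\,x\cdot y+q'(t)\sum_{j,l}(1+\theta_{jl})x_jy_l(\xi_j\eta_l-\xi_l\eta_j).
\end{equation}
This is clear for $|t|>\tau$. For $|t|<\tau$, pair $Ax\wedge A^{-1}y$ with the bivector whose coordinates are
\[
\frac{2A_jA_l}{A_j^2+A_l^2}\cdot\frac{\xi_j\eta_l-\xi_l\eta_j}{\bar t};
\]
its norm is at most one.

Insert $X=X_{\phi_1}$ and $X'=X_{\phi_2}$ into \eqref{bil} and integrate. The rotation fields $\partial_{jl}=\xi_j\partial_l-\xi_l\partial_j$ are skew-adjoint, preserve $\mathcal H_d$, and satisfy $\partial_{jl}\,q(\xi\cdot\eta)=q'(t)(\xi_j\eta_l-\xi_l\eta_j)$. So the right side of \eqref{bil} integrates to $\langle\mathcal BX,X'\rangle-\mathcal E$, where
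\begin{gather*}
\mathcal BX=\sum_d(p_d+q_d\mathcal D)X^d,\qquad
(\mathcal DX)_l=-\sum_j\partial_{jl}X_j,\\
\mathcal E=\sum_dq_d\sum_{j\ne l}\theta_{jl}\langle\partial_{jl}X_j^d,X_l'^{\,d}\rangle .
\end{gather*}
The kernels are bounded, so these expansions are valid for $L^2$ fields.

We diagonalize $\mathcal B$. For any extension of $X$ we have $\mathcal DX=\xi\operatorname{div}X-\nabla(\xi\cdot X)+X$. Hence $\mathcal DU=(1-k)U$ and $\mathcal DW=(k+n-1)W$. Thus $U$ and $W$ are eigenvectors of $\mathcal B$, the eigenvalue of $U$ is $p_{k-1}-(k-1)q_{k-1}$, and $\mathcal B\xi=\xi$.

For $A=\Id$, equality holds in \eqref{bil} at $(x,y)=(\xi,\eta)$, so both sides have the same $y$-gradient there. Hence $\mathcal B(Y\xi)$ is the gradient of $y\mapsto\E[G_\tau(\xi,y)Y(\xi)]$, which is a multiple of $Y\xi+\gs Y$. Now $Y\xi$ is proportional to $U-W$, and $Y\xi+\gs Y$ to $(k+n-1)U+(k-1)W$. So for $k\ge2$ the eigenvalue of $W$ is $-\frac{k-1}{k+n-1}$ times that of $U$. This proves
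\[
\langle\mathcal BX,X'\rangle=\sum_k\mu_k\langle\pi_k\phi_1,\pi_k\phi_2\rangle .
\]

If $A=\Id$, then $\mathcal E=0$. In general, $X^1$ and $X'^{\,1}$ are multiples of one symmetric matrix $S$. The term $d=1$ of $\mathcal E$ is thus a multiple of $\sum\theta_{jl}(S_{jl}^2-S_{jj}S_{ll})$, which vanishes because $\theta$ is antisymmetric. For $d\ge3$ use $|\theta_{jl}|\le1$ and $\sum_l\|\partial_{jl}X_j^d\|_2^2\le\lambda_d\|X_j^d\|_2^2$. The Cauchy--Schwarz inequality gives
\[
|\mathcal E|\le\sum_{d\ge3}e_d\|X^d\|_2\|X'^{\,d}\|_2 .
\]
Apply it once more, together with \eqref{uw} and $w_2=0$.
\end{proof}

\begin{lem}\label{mult}
For $n\ge n_0$, all $\tau$ and all even $k\ge4$, the following hold.

{\rm(a)} If $\beta\ge1/n$, then $\mu_2\ge0$ and $|\mu_k|+\nu_k\le c_*$.

{\rm(b)} If $\beta<1/n$, then $|\mu_2|\le1$ and $|\mu_k|\le c_*/2$.
\end{lem}

\begin{proof}
The claims on $\mu_2=\frac{(n+2)(n\beta-1)}{2(n-1)}$ are clear. Put $x=n\tau^2$. From $Z\ge\bar\tau\,\E|\xi_1|$, $Z\ge\tau/2$ and $\E|\xi_1|\le n^{-1/2}$ we get
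\[
\zeta\ge\max\{\bar\tau,\sqrt x/2\}\ge1/2 .
\]
As a function of $\alpha=\arcsin t$, $y_d$ solves $y''+(n-2)\tan\alpha\,y'+\lambda_dy=0$ with $y'(0)=0$. So $\lambda_dy^2+y'^2$ is non-increasing on $[0,\pi/2)$ (Sonin's argument). Thus $|y_d|\le b_d:=|y_d(0)|$, where $b_3=1/(n+1)$ and $b_{d+2}=\frac d{d+n}b_d$. By \eqref{pq},
\begin{equation}\label{crude}
|p_d|\le b_d/\zeta,\qquad |q_d|\le2\tau^2b_d/\zeta,\qquad e_d\le2xd\,b_d/\zeta\le4\sqrt n\,d\,b_d .
\end{equation}
For $n\ge9$ the sequence $d^3b_d$, $d\ge5$, decreases, and $b_5=O(n^{-2})$. Since $u_k+w_k\le nk^2$, we obtain $|\mu_k|+\nu_k=O(n^{-1/2})$ uniformly in $k\ge6$. As $c_*>1$, only $k=4$ remains. For it, direct computation gives
\begin{gather*}
\mu_4=c_*(n+1)(p_3-3q_3),\qquad (n+1)p_3=\beta\big((n+2)\tau^2-1\big),\\
(n+1)^2q_3=\frac{1-\beta}{n-1}-(n+2)\beta\tau^2 .
\end{gather*}

In case (b) we have $1/n>\beta\ge(1-x/n)^{n/2}/(1+x)$. So $x$, and with it $\zeta$, tends to infinity with $n$, uniformly in $\tau$. By \eqref{crude}, $\mu_4=O(1/\zeta)$, which suffices.

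For case (a), note that $\bar t^{\,n-2}/\bar\tau^n\ge e^{n(\tau^2-t^2)/2}$ on $[0,\tau]$. Three terms of the exponential series give
\begin{equation}\label{beta}
1-\beta\ge\frac{n-1}n\,\beta\Big(x+\frac{x^2}3+\frac{x^3}{15}\Big).
\end{equation}
In particular $\beta x=O(1-\beta)$. By \eqref{crude} and $\beta\ge1/n$ we have $e_5w_4=O(x/n^2)=O(\beta x/n)$. Also $e_3u_4/c_*=(\sqrt3+O(1/n))(n+1)^2|q_3|$. Altogether,
\[
\frac{|\mu_4|+\nu_4}{c_*}\le\beta\big(|1-x|+\sqrt3\,x\big)+O\Big(\frac{1-\beta}n\Big).
\]
Finally,
\[
|1-x|+\sqrt3\,x\le1+\frac{19}{20}\Big(x+\frac{x^2}3+\frac{x^3}{15}\Big).
\]
This is obvious for $x\le1$. For $x\ge1$ use $x^3\ge3x^2-4$: the difference of the two sides is at least $0.5x^2-1.8x+1.7>0$. With \eqref{beta} we conclude that
\[
\frac{|\mu_4|+\nu_4}{c_*}\le\beta+\Big(\frac{19}{20}+O(1/n)\Big)(1-\beta)\le1.\qedhere
\]
\end{proof}

\section{Proof of the main results}

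\begin{proof}[Proof of Theorem~\ref{T1}]
Each $K_m=\Ph^mK$, $m\ge1$, is a Minkowski average of rotated copies of $L$. So it is of class $C^2_+$, with principal radii between the extreme radii of $L$. By Lemma~\ref{pinch}, for $m\ge2$ these radii lie in an interval of length $12\kappa(\kappa-1)/(n-1)\le1/5$. It contains $1$ because $v_1(K_m)=1$. For $m\ge2$ we may thus apply Lemma~\ref{pinch} to $K_m$ with $a\ge4/5$ and $b/a\le5/4$. Each step then multiplies $\|\gs h_{K_m}\|_\infty$ by at most
\[
\sqrt{12}\,\Big(\frac54\Big)^{5/2}\frac{\kappa-1}{\sqrt{n-1}}\le\frac1{\sqrt5}\Big(\frac54\Big)^{5/2}<\frac45 .
\]
The body $K_2$ contains $o$ and has diameter at most $12/5$, so $\|\gs h_{K_2}\|_\infty\le12/5$. As $h_{K_m}$ has mean one, $d_H(K_m,B)\le\pi\|\gs h_{K_m}\|_\infty\le12(4/5)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By \eqref{tele}, $\Ph$ is Lipschitz near $B$, say with constant $C_0\ge1$. It suffices to show that some iterate halves the distance to $B$ in a neighborhood of $B$. By Lemma~\ref{gap}(c), choose $N$ with $C_0^6\|(i\mathrm R)^N\|\le1/8$ on functions of mean zero. Then choose $\eta>0$ with $2\eta C_0^{N+6}\le1/8$.

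We first linearize. Suppose that $\psi=h_K-1$ has mean zero, $\|\psi\|_\infty$ is small, and $\omega(K)\le\omega_0<1$. Then $(1-\omega_0)B$ is a summand of $K$, and $K$ is a summand of $(1+\omega_0)B$. So $S(L(u),K[j])$ lies between the measures $(1\pm\omega_0)^jS_1(L(u))$. By \eqref{tele} with $K'=B$, we get $\|h_{\Phi_iK}-1-i\mathrm R\psi\|_\infty\le C\omega_0\|\psi\|_\infty$. Taking means gives the same bound for $|v_i(K)-1|$. Therefore
\begin{equation}\label{lin}
\|h_{\Ph K}-1-i\mathrm R\psi\|_\infty\le C'\omega_0\|\psi\|_\infty .
\end{equation}

Now let $K_j$ be any sequence with $0<\epsilon_j=d_H(K_j,B)\to0$. Almost everywhere,
\[
|\gs h_{K_j}|^2=|\nabla h_{K_j}|^2-h_{K_j}^2\le(1+\epsilon_j)^2-(1-\epsilon_j)^2=4\epsilon_j .
\]
Let $K_j'$ be the Minkowski average of the rotations of $K_j$ against a standard mollifier on $\mathrm{SO}(n)$ of width $\eta\sqrt{\epsilon_j}$. Then
\[
d_H(K_j',B)\le\epsilon_j,\qquad d_H(K_j',K_j)\le2\eta\epsilon_j,\qquad \|h_{K_j'}-1\|_{C^2}\le C\eta^{-2}.
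\]
By Lemma~\ref{reg}, from the sixth iterate of $K_j'$ on we may apply \eqref{lin} $N$ times, with $\omega_0=o(1)$. This gives
\[
d_H(\Ph^{N+6}K_j',B)\le\big(\|(i\mathrm R)^N\|+o(1)\big)C_0^6\epsilon_j\le\big(\tfrac18+o(1)\big)\epsilon_j .
\]
By the choice of $\eta$, $d_H(\Ph^{N+6}K_j,B)\le(\frac14+o(1))\epsilon_j$. Since the sequence was arbitrary, $\Ph^{N+6}$ halves the distance near $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We first show that
\begin{equation}\label{pair}
F:=\iint h_{L(v)}(u)\,dS_{n-1}(K_1,u)\,dS_{n-1}(K_2,v)\ge1
\end{equation}
whenever $\vr(K_1)=\vr(K_2)=1$. We have $h_{L(v)}(u)=h_P(u\cdot v,|u\wedge v|)$, where the planar profile $P$ is symmetric in both axes. As $P$ is a zonoid, $h_P(s,t)$ is a positive mixture of the functions
\[
\tfrac12(|as+bt|+|as-bt|)=\max\{|as|,|bt|\}.
\]
By linearity and continuity, we may assume that the kernel is $G_\tau$ with $0<\tau<1$.

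Suppose first that $\beta\ge1/n$. Take $A,g_1,g_2$ from Lemma~\ref{pos}(b) and put $\alpha_j=\E g_j^2$. By \eqref{rep}, $F$ is the integral in Lemma~\ref{minor} with $\phi_j=g_j^2$. Lemma~\ref{mult}(a), the Cauchy--Schwarz inequality, Theorem~\ref{OAthm}(b) and Lemma~\ref{pos}(a) give
\begin{equation}\label{end}
F\ge\alpha_1\alpha_2-\sqrt{\delta(g_1)\delta(g_2)}\ge\alpha_1\alpha_2-\sqrt{(\alpha_1^2-1)(\alpha_2^2-1)}\ge1 .
\end{equation}

Now let $\beta<1/n$ and suppose that $F<1$. The kernel $Z^{-1}\tau|u\wedge v|$ lies below $G_\tau$ and has mean at least $1-\beta$. The multiple of $|u\wedge v|$ with mean one integrates to $V(\Pi K_1,\Pi K_2)$, by the formula for mixed volumes of zonoids. We use the Aleksandrov--Fenchel inequality, its consequence $v_2^{n-1}\ge v_1^{n-2}v_n$, and Theorem~\ref{OAthm}(a):
\[
\frac F{1-\beta}\ge\sqrt{v_2(\Pi K_1)v_2(\Pi K_2)}\ge\big(v_{n-1}(K_1)v_{n-1}(K_2)\big)^{\frac{n-2}{2n-2}} .
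\]
Since $v_{n-1}(K_j)\ge1$, it follows that $v_{n-1}(K_j)=1+O(1/n)$. Let $g_j=g[K_j,\Id]$ have unit ball $M_j$. Then
\[
\alpha_j=\E g_j^2\le\E|g_j\nabla g_j|=v_{n-1}(K_j),\qquad \vr(M_j)^2\le\alpha_j .
\]
So Lemma~\ref{two} applies to $\vr(M_j)g_j$. By homogeneity, $\|\pi_2g_j^2\|_2^2\le\delta(g_j)/2$ for $n\ge n_0$. With Lemma~\ref{mult}(b) and Theorem~\ref{OAthm}(b) we get
\[
\sum_{k\ge2}|\mu_k|\,\|\pi_kg_j^2\|_2^2\le\delta(g_j).
\]
Now Lemma~\ref{minor} with $A=\Id$ yields \eqref{end}, a contradiction. This proves \eqref{pair}.

Taking for $K_1$ and $K_2$ dilates of $K$ and $\Phi_{n-1}K$, we obtain
\begin{equation}\label{petty}
\vr(\Phi_{n-1}K)\ge\vr(K)^{n-1}.
\end{equation}
For lower degrees we use Lutwak's mixed bodies \cite{Lu86,Lu90}. By Minkowski's existence theorem there is a body $K^*$ with interior points and $S_{n-1}(K^*)=S_i(K)$. Then \eqref{petty} gives
\begin{equation}\label{mixed}
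\vr(\Phi_iK)\ge\vr(K^*)^{n-1}=V(K^*,K[i])/\vr(K^*).
\end{equation}
Since $V(K^*,K[i])^{i+1}\ge v_{i+1}(K^*)v_{i+1}(K)^i$ and $v_{i+1}\ge\vr^{i+1}$, we conclude that $v_{i+1}(\Phi_iK)\ge v_{i+1}(K)^i$. Equality holds for balls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Inequality \eqref{petty} holds in all three cases. For $n\ge n_0$ it was just proved, and for a segment it is Theorem~\ref{OAthm}(a). For even $n$, let $J$ be a uniformly random orthogonal complex structure. The rotation $\cos\alpha\,\Id+\sin\alpha\,J$ sends each $v\in\Sp$ to a uniformly distributed point at distance $\alpha$ from $v$. A zonoid of revolution has a zonal generating measure, so $\Phi_{n-1}K$ is a Minkowski average of rotated copies of $\Pi K$. Then \eqref{petty} follows from Theorem~\ref{OAthm}(a) and the Brunn--Minkowski inequality.

Hence \eqref{mixed} holds for all $K$ with interior points. This time we estimate its right side by
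\begin{align*}
V(K^*,K[i])^{n-i}&\ge V(K^*[n-i],K[i])\,v_i(K)^{n-i-1}\\
&\ge\vr(K^*)^{n-i}\vr(K)^iv_i(K)^{n-i-1},
\end{align*}
and obtain
\begin{equation}\label{contr}
\vr(\Ph K)\ge\left(\frac{\vr(K)}{v_i(K)^{1/i}}\right)^{i/(n-i)} .
\end{equation}

Let $\dim K>i$. Then $V(L(u),K[i])>0$ for all $u$. So the bodies $K_m=\Ph^mK$, $m\ge1$, are origin-symmetric, have interior points, and satisfy $v_1(K_m)=1$. Put
\[
d_m=-\log\vr(K_m),\qquad c_m=-\tfrac1i\log v_i(K_m),
\]
so that $0\le c_m\le d_m<\infty$. Since $i\le n-i$, inequality \eqref{contr} gives $d_{m+1}\le d_m-c_m$. Hence $c_m\to0$. The sequence $(K_m)$ is bounded, and each of its limit points is origin-symmetric with $v_1=v_i=1$. As $i\ge2$, such a body has $v_2=1$ and equals $B$. Thus $K_m\to B$, and the convergence is exponential by Theorem~\ref{T4}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Since $\Ph$ is invariant under homotheties, the sequence $(\Ph^{mj}K)_{j\ge1}$ is constant and homothetic to $K$. Its limit is $B$.
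\end{proof}

\end{document}
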